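\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\vol}{\op{vol}}
\newcommand{\Ric}{\op{Ric}}
\newcommand{\dv}{\op{div}}
\newcommand{\X}{\mathbb X}
\newcommand{\err}{\mathfrak e}
\newcommand{\GH}{\overset{GH}{\longrightarrow}}
\allowdisplaybreaks

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entropy Rigidity Without a Diameter Bound]{Quantitative Volume Entropy Rigidity Without a Diameter Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Rong and Xu proved that a compact $n$-manifold $M$ with $\Ric_M\ge-(n-1)$, almost maximal volume entropy and bounded diameter is diffeomorphic and close to a hyperbolic manifold. We show that in even dimensions $n\ge4$ the diameter can be replaced by a homotopy invariant, the middle $L^2$-Betti number. If this number is bounded, then:

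(i) Almost maximal entropy makes $M$ close, in the pointed Gromov-Hausdorff topology, to a hyperbolic manifold of finite volume.

(ii) A compact K\"ahler manifold of complex dimension $m\ge2$, with $\Ric\ge-2(m+1)$ and entropy almost $2m$, is biholomorphic and close to a compact ball quotient.

\noindent It follows that an even-dimensional manifold with word hyperbolic fundamental group is diffeomorphic to a hyperbolic manifold if it carries metrics with $\Ric\ge-(n-1)$ and entropy tending to $n-1$. This is false in dimension three.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

The volume entropy of a compact Riemannian $n$-manifold $M$ is the growth rate
$$h(M)=\lim_{R\to\infty}\frac1R\ln\vol(B_R(\tilde p))$$
of balls in its universal cover $\tilde M$. It is at most $n-1$ when $\Ric_M\ge-(n-1)$. We study what an almost maximal entropy says about $M$ when its diameter and volume are unknown. Our starting point is a rigidity theorem of Ledrappier-Wang and its quantitative form due to Chen-Rong-Xu.

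\begin{theorem}[\cite{LW}]
A compact $n$-manifold with $\Ric_M\ge-(n-1)$ and $h(M)=n-1$ is hyperbolic.
\end{theorem}

\begin{theorem}[{\cite[Theorem D]{CRX}}]
Let $M$ be a compact $n$-manifold with
$$\Ric_M\ge-(n-1),\quad \op{diam}(M)\le d,\quad h(M)\ge n-1-\epsilon.$$
If $\epsilon<\epsilon(n,d)$, then some diffeomorphism from $M$ to a hyperbolic manifold is a $\Psi(\epsilon|n,d)$-isometry.
\end{theorem}

Here a $\Psi$-isometry changes distances by at most $\Psi$, and $\Psi(\epsilon|\cdots)$ tends to $0$ with $\epsilon$ when the other parameters are fixed.

The extensions of Theorem 0.2 to RCD spaces and to integral curvature bounds (\cite{CDN}, \cite{Ch}, \cite{CX}) keep the diameter bound. The manifolds of Gromov-Thurston (\cite{GT}) show that $\epsilon$ cannot depend on $n$ alone. But the topology of these examples is unbounded, so they leave a basic question open: which manifolds carry metrics with $\Ric\ge-(n-1)$ and entropy arbitrarily close to $n-1$?

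Let $b_k^{(2)}(M)$ be the $k$-th $L^2$-Betti number of the covering $\tilde M\to M$. It is a homotopy invariant, bounded by the number of $k$-cells in any cell decomposition of $M$.

\begin{thmA}
For every even $n\ge4$ and $b\ge0$ there is $\epsilon(n,b)>0$ with the following property. Let $0<\epsilon<\epsilon(n,b)$, and let $M$ be a compact $n$-manifold with
$$\Ric_M\ge-(n-1),\quad b^{(2)}_{n/2}(M)\le b,\quad h(M)\ge n-1-\epsilon.$$
Then there is a complete hyperbolic $n$-manifold $N$ of finite volume, with $|\chi(N)|\le b$, such that one of the following holds with $\Psi=\Psi(\epsilon|n,b)$.

\noindent{\rm(A1)} $N$ is compact, and there is a diffeomorphism $N\to M$ which is a $\Psi$-isometry.

\noindent{\rm(A2)} $N$ has cusps, and $M$ is a filling of them. That is, for a thick point $q\in N$, a compact core $N_0\supset B_{1/\Psi}(q)$ embeds in $M$. The embedding is a pointed $\Psi$-Gromov-Hausdorff approximation on $B_{1/\Psi}(q)$, and no essential loop at $q$ of length at most $1/\Psi$ becomes contractible in $M$.
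\end{thmA}

A point is thick if the injectivity radius there is at least the Kazhdan-Margulis constant. Every complete real or complex hyperbolic manifold has such points.

Since $|\chi(N)|\ge1$, Theorem A contains a gap that depends only on the dimension.

\begin{corollary}
For even $n\ge4$ there is $\epsilon(n)>0$ such that every compact $n$-manifold with $\Ric_M\ge-(n-1)$ and $b^{(2)}_{n/2}(M)\le\frac12$ has $h(M)\le n-1-\epsilon(n)$.
\end{corollary}

This applies, for example, to every $M$ that fibers over the circle (\cite{Lu}).

In two situations we can exclude (A2), and so obtain the full conclusion of Theorem 0.2.

\begin{thmB}
Let $M$ be a compact smooth manifold of even dimension $n\ge4$ whose fundamental group is word hyperbolic. There is $\epsilon(M)>0$ such that if $0<\epsilon<\epsilon(M)$ and a metric $g$ on $M$ satisfies
$$\Ric_g\ge-(n-1),\quad h(M,g)\ge n-1-\epsilon,$$
then some diffeomorphism from $(M,g)$ to a hyperbolic manifold is a $\Psi(\epsilon|M)$-isometry.
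\end{thmB}

Thus in even dimensions the supremum of the entropy distinguishes a hyperbolic manifold from each of its exotic smoothings (\cite{FJ}).

The second situation is the K\"ahler one. We normalize $\mathbb{CH}^m$ to have holomorphic sectional curvature $-4$. Its Ricci curvature is then $-2(m+1)$ and its entropy is $2m$.

\begin{thmC}
For every $m\ge2$ and $b\ge0$ there is $\epsilon(m,b)>0$ with the following property. Let $0<\epsilon<\epsilon(m,b)$, and let $M$ be a compact K\"ahler manifold of complex dimension $m$ with
$$\Ric_M\ge-2(m+1),\quad b^{(2)}_m(M)\le b,\quad h(M)\ge2m-\epsilon.$$
Then there is a biholomorphism from $M$ to a compact quotient of $\mathbb{CH}^m$ which is a $\Psi(\epsilon|m,b)$-isometry.
\end{thmC}

\begin{corollary}
A compact K\"ahler manifold of complex dimension $m\ge2$ is a ball quotient if and only if the supremum of the entropy, over all its K\"ahler metrics with $\Ric\ge-2(m+1)$, equals $2m$.
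\end{corollary}

Our last theorem holds in every dimension and has no additional hypothesis.

\begin{thmD}
Let $M$ be a compact $n$-manifold with $\Ric_M\ge-(n-1)$ and $h(M)\ge n-1-\epsilon$, where $n\ge2$ and $0<\epsilon<\epsilon(n)$. Then there are $p\in M$, a complete hyperbolic $n$-manifold $N$ and a thick point $q\in N$ such that
$$d_{GH}((M,p),(N,q))+d_{GH}((\tilde M,\tilde p),(\mathbb H^n,o))\le\Psi(\epsilon|n).$$
The same holds, with $\mathbb{CH}^m$ in place of $\mathbb H^n$, for compact K\"ahler manifolds with $m\ge2$, $\Ric_M\ge-2(m+1)$ and $h(M)\ge2m-\epsilon$.
\end{thmD}

When the diameter is bounded, $N$ is compact and we recover Theorem 0.2. The next remarks concern sharpness and earlier work. They are not used in the proofs.

\begin{remark}
Case (A2) does occur. In each cusp $dt^2+e^{-2t}g_{\rm flat}$ of $N$, replace $e^{-t}$ for $t\ge T$ by an eventually constant function $\varphi$ with $|\varphi'|\le\varphi$ and $\varphi''\le(1+\delta)\varphi$, and take the double. This gives metrics with $\sec\ge-1-\delta$ on a fixed non-hyperbolic manifold. Their entropy is at least the growth rate of the geodesic loops of $N$ that stay in $\{t\le T\}$, which tends to $n-1$ as $T\to\infty$ (cf. \cite{BJ}).
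\end{remark}

\begin{remark}
Theorem B fails for $n=3$. There are Schottky groups of rank two whose critical exponents tend to $2$ (cf. \cite{BJ}). Far from the convex core, bend the funnel of the quotient into a cylinder, keeping $\sec\ge-1-\delta$, and take the double. After rescaling, this gives metrics on $(S^1\times S^2)\#(S^1\times S^2)$ with $\Ric\ge-2$ and entropy tending to $2$. We do not know whether Theorem B holds for odd $n\ge5$.
\end{remark}

\begin{remark}
For K\"ahler manifolds, \cite{LW} treats the case $h(M)=2m$ under a lower bound on bisectional curvature. Under the Ricci bound, Munteanu (\cite{Mu1,Mu2}) proved the sharp estimate and the rigidity for the bottom of the spectrum of $\tilde M$. Under that bound the Laplacian comparison with $\mathbb{CH}^m$ is false (\cite{Li}), so the argument of \cite{CRX} is unavailable even when the diameter is bounded. That the entropy cannot exceed $2m$ will be seen along the way (Remark 5.5).
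\end{remark}

\begin{remark}
The use of $L^2$-Betti numbers comes from Bowen (\cite{Bo}). He used them to bound from below the Cheeger constants of $\mathbb H^{2k}/\Gamma$ for certain groups $\Gamma$, such as free groups when $k\ge2$. In constant curvature, the link between the critical exponent and the Cheeger constant is provided by the Elstrodt-Patterson-Sullivan formula (\cite{Su}).
\end{remark}

Let us outline the proofs. In \cite{CRX}, the diameter bound is used to move one good ball in $\tilde M$ back to the base point. We replace the base point by a probability measure on $M$.

We first solve an elliptic modification of the eikonal equation on $\tilde M$. From the Poincar\'e series of the solution $u$ we form an almost invariant probability measure $\mu$ on $M$, for which $u$ has on average the Hessian of a Busemann function (Theorem 1.7). Poincar\'e series are used in a related way in \cite{LW}. In the K\"ahler case we combine two Bochner formulas, as is done for harmonic functions in \cite{Mu1}, \cite{MW}.

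Next we show that over most points of $M$ the directions of $\nabla u$ are equidistributed. This identifies the limit of the universal covers as the model space, of full dimension (Theorem 2.1). The limit of the deck groups is an invariant random subgroup. It is discrete by a Borel density argument in the spirit of \cite{ABB} (Theorem 2.3).

Suitable superlevel sets of the density of $\mu$ are now almost hyperbolic and have relatively small boundary. Using the chopping method of Cheeger-Gromov (\cite{CG1,CG2}), we bound their volume by $b^{(2)}_{n/2}(M)$. Hence some limit has finite volume (Theorem 3.1). Finally, cusps are excluded by actions on $\mathbb R$-trees in Theorem B, and by the topology of pseudoconvex fillings in Theorem C.

Section 1 collects the results we quote and states Theorem 1.7. Section 2 treats the limits of the universal covers and of the deck groups. Section 3 contains the volume bound. Theorems A--D are proved in Section 4, and Theorem 1.7 in Section 5.

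\section{Preliminaries}

\subsection*{a. The model spaces}
~

We treat the two geometries together. In the real case, $\tau=0$ and $\X=\mathbb H^n$. In the K\"ahler case, $\tau=1$, $n=2m\ge4$, $\X=\mathbb{CH}^m$, and $M$ is K\"ahler with complex structure $J$. With $h_0=n-1+\tau$, our hypothesis is
\begin{equation}
\Ric_M\ge-(h_0+2\tau),\qquad h(M)\ge h_0-\epsilon.\tag{1.1}
\end{equation}
Positive constants $c,C$ depend only on $n$ unless other parameters are shown. We write $B_r(A)$ for the $r$-neighborhood of a set $A$, $|yz|$ for distance, and $[y,z]$ for a minimal geodesic.

Fix $o\in\X$. For a unit vector $\xi\in T_o\X$, let $\underline u_\xi$ be the Busemann function with $\underline u_\xi(o)=0$ and $\nabla\underline u_\xi(o)=\xi$. Then
\begin{equation}
\op{Hess}\underline u_\xi=\mathcal H(\nabla\underline u_\xi),\qquad
\mathcal H(v)=g-v\otimes v+\tau Jv\otimes Jv.\tag{1.2}
\end{equation}
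For $z\in\X$, the map $\xi\mapsto\nabla\underline u_\xi(z)$ is a homeomorphism of unit spheres. If $d\xi$ is the uniform probability measure, this map carries $e^{-h_0\underline u_\xi(z)}d\xi$ to the uniform probability measure.

\subsection*{b. Convergence under a lower Ricci curvature bound}
~

In this subsection, manifolds are complete, of dimension $n$, and satisfy the curvature bound in (1.1). We use the Bishop-Gromov inequality freely.

\begin{theorem}[Segment inequality, \cite{CC1}]
For a function $F\ge0$,
$$\int_{B_R(p)\times B_R(p)}\Big(\int_{[y,z]}F\Big)dy\,dz\le C(n,R)\vol(B_R(p))\int_{B_{2R}(p)}F.$$
\end{theorem}

\begin{theorem}[\cite{Co}, \cite{Pe}, {\cite[Appendix 1]{CC2}}]
Let $(M_i,p_i)\GH(N,p)$, where $N$ is a Riemannian $n$-manifold.

\noindent{\rm(1.4.1)} The volume measures converge.

\noindent{\rm(1.4.2)} For each $R$ there is $r>0$ such that for large $i$, $x\in B_R(p_i)$ and $s\le r$, the ball $B_s(x)$ is contractible in $B_{2s}(x)$.

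\noindent{\rm(1.4.3)} Each compact domain of $N$ embeds in $M_i$ for large $i$, by maps converging to the identity. If $N$ is compact, these can be taken to be diffeomorphisms $N\to M_i$.
\end{theorem}

\begin{theorem}[\cite{FY}, \cite{KW}]
The triples $(\tilde M,\tilde p,\pi_1(M))$ have compact metrizable closure in the equivariant Gromov-Hausdorff topology. If $(\tilde M_i,\tilde p_i,\pi_1(M_i))\GH(\X,o,G)$, then $(M_i,p_i)\GH(\X/G,Go)$, and the identity component of $G$ is nilpotent.
\end{theorem}

\subsection*{c. $L^2$-Betti numbers}
~

Our reference is \cite[Chapters 1, 5 and 6]{Lu}. For a regular covering $\hat Z\to Z$ with group $\Gamma$, possibly disconnected, $b^{(2)}_k(Z)$ is the von Neumann dimension of the homology $H_k(Z;\mathcal N\Gamma)$. This dimension is additive on exact sequences.

If $Z$ is a compact Riemannian manifold, possibly with boundary, then
$$\chi(Z)=\sum_k(-1)^kb_k^{(2)}(Z),\qquad b^{(2)}_k(Z)=\int_Z\rho_k.$$
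Here $\rho_k$ is the pointwise trace of the projection onto the $L^2$ harmonic $k$-forms on $\hat Z$ with absolute boundary conditions. In particular $\rho_k(x)\le C\sup|\omega(\hat x)|^2$, where $\omega$ runs over such forms of norm one.

If $n$ is even, $\X$ has no nonzero $L^2$ harmonic $k$-form for $k\ne n/2$. Its Gauss-Bonnet-Chern integrand is a constant $(-1)^{n/2}\beta$ with $\beta>0$. Quotient manifolds $N$ of finite volume satisfy $|\chi(N)|=\beta\vol(N)$ (\cite{CG1}).

\begin{theorem}[\cite{CG2}, cf. \cite{CT}]
Let $A$ be a compact subset of a Riemannian $n$-manifold. Suppose that $B_2(A)$ is relatively compact and that $|\sec|\le5$ on it. Then there is a smooth compact domain $\Omega$ with
$$A\subset\Omega\subset B_1(A),\quad |\op{II}_{\partial\Omega}|\le C,\quad \vol(\partial\Omega)\le C\vol(B_1(A)\setminus A).$$
\end{theorem}

\subsection*{d. An almost invariant measure}
~

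For a $C^2$ function $u$ on $\tilde M$, we measure its failure to be a Busemann function by
$$\err=|\op{Hess}u-\mathcal H(\nabla u)|+\big||\nabla u|^2-1\big|.$$
Note that $|\Delta u-h_0|\le C\err$. The entropy enters our proofs only through the next theorem, whose proof is postponed to Section 5.

\begin{theorem}
There are $\epsilon(n)>0$ and $a=a(n)\in(0,1)$ with the following property. Let $M$ be compact and satisfy {\rm(1.1)} with $0<\epsilon<\epsilon(n)$. Then there are $u\in C^3(\tilde M)$ with bounded Hessian and a smooth $\psi:\mathbb R\to(0,\infty)$ such that $\psi(u)$ is integrable and
\begin{equation}
|\nabla u|\le1+\epsilon,\qquad|\psi'/\psi+h_0|\le C\epsilon.\tag{1.7.1}
\end{equation}
For $y\in M$, with sums taken over the lifts $\tilde y$ of $y$, put
$$P(y)=\sum\psi(u(\tilde y)),\qquad \nu_y=\frac1{P(y)}\sum\psi(u(\tilde y))\,\delta_{\tilde y}.$$
Put $f=P^{1+a}/\int_MP^{1+a}$ and $\mu=f\,d\!\vol$. Then
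\begin{equation}
\int_M\Big(|\nabla\ln P|^2+\int\err^2\,d\nu_y\Big)d\mu(y)\le C\epsilon.\tag{1.7.2}
\end{equation}
\end{theorem}

By (1.7.1), $\ln P$ and $\ln f$ are $C$-Lipschitz. So is the logarithm of the density of the probability measure $\tilde\mu=\int\nu_y\,d\mu(y)$ on $\tilde M$.

\section{The Limit of the Universal Covers and the Discreteness of the Limit Groups}

Throughout Sections 2 and 3, $M_i$ are compact manifolds satisfying (1.1) with $\epsilon_i\to0$, and $\Gamma_i=\pi_1(M_i)$. We apply Theorem 1.7 to each $M_i$ and usually omit the index $i$ from the resulting objects.

\subsection*{a. Convergence to the model space}

\begin{theorem}
There are sets $K_i\subset M_i$ with $\mu(K_i)\to1$ such that $(\tilde M_i,\tilde y_i)\GH(\X,o)$ for every choice of $y_i\in K_i$.
\end{theorem}

Let $\underline T_k$ be the $k$-th moment tensor of the uniform probability measure on the unit sphere. It defines a parallel tensor on $M_i$.

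\begin{lemma}
Let $T_k(y)=\int(\nabla u)^{\otimes k}d\nu_y$. For each $k$, $\|T_k-\underline T_k\|_{L^2(\mu)}\to0$ as $i\to\infty$.
\end{lemma}

\begin{proof}
Write $v=\nabla u$. By (1.2) and (1.7.1),
$$\nabla\big(\psi(u)v^{\otimes k}\big)=\psi(u)\big(\mathcal A_kv^{\otimes(k-1)}-\mathcal B_kv^{\otimes(k+1)}+O_k(\err+\epsilon_i)\big).$$
Here $\mathcal A_k$ and $\mathcal B_k$ are parallel linear maps, $\mathcal A_0=0$, and
$$\mathcal B_k=(h_0+k)\op{Id}-\tau\sum_{j=1}^kJ_0J_j,$$
where $J_j$ is $J$ acting in slot $j$, and slot $0$ is that of the derivative. Each $J_0J_j$ is an isometry, so $|\mathcal B_kT|\ge h_0|T|$.

On $\X$ we have $\int e^{-h_0\underline u_\xi}(\nabla\underline u_\xi)^{\otimes k}d\xi=\underline T_k$. Differentiating gives $\mathcal A_k\underline T_{k-1}=\mathcal B_k\underline T_{k+1}$. Now sum the first formula over each fiber, divide by $P$, and use (1.7.2). The bounded tensors $S_k=T_k-\underline T_k$ then satisfy
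$$\nabla S_k=\mathcal A_kS_{k-1}-\mathcal B_kS_{k+1}+o(1)\quad\text{in }L^2(\mu).$$
In particular each $\nabla S_k$ is bounded in $L^2(\mu)$.

We have $S_0=0$. Suppose that $S_j\to0$ in $L^2(\mu)$ for $j\le k$. Since $|\nabla\ln f|\le C$, integration by parts gives
\begin{align*}
\int|\mathcal B_kS_{k+1}|^2d\mu&=-\int\langle\nabla S_k,\mathcal B_kS_{k+1}\rangle\,d\mu+o(1)\\
&\le C_k\int|S_k|\big(|\nabla S_{k+1}|+|S_{k+1}|\big)d\mu+o(1)\longrightarrow0.
\end{align*}
Hence $S_{k+1}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem 2.1]
For $x\in\tilde M_i$ and an integer $L\ge1$, let
$$\mathcal F_L(x)=\frac1{\vol(B_L(x))}\int_{B_L(x)}\Big(\err(z)+\int_{[x,z]}\err\Big)dz.$$
Apply Theorem 1.3 on the $(L+1)$-balls around a maximal $1$-separated set. The density of $\tilde\mu$ varies by a bounded factor on the doubles of these balls, and the doubles have bounded overlap. Therefore
$$\int\mathcal F_L\,d\tilde\mu\le C(n,L)\int\err\,d\tilde\mu\longrightarrow0.$$
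By this, Lemma 2.2 and a diagonal argument, there are sets $K_i$ with $\mu(K_i)\to1$ on which $T_k-\underline T_k\to0$ and $\int\mathcal F_L\,d\nu_y\to0$ uniformly, for each $k$ and $L$.

Let $y_i\in K_i$. Identify $T_{y_i}M_i$ with $T_o\X$ by a linear isometry, complex linear if $\tau=1$. The distribution of $\nabla u$ under $\nu_{y_i}$ converges to the uniform measure on the unit sphere, because its moments do. Hence for each $\xi$ in a countable dense subset of the sphere there are $\gamma_i\in\Gamma_i$ such that the functions $u_{i,\xi}=u\circ\gamma_i-u(\gamma_i\tilde y_i)$ satisfy
\begin{equation}
\nabla u_{i,\xi}(\tilde y_i)\to\xi,\qquad \mathcal F_L(\gamma_i\tilde y_i)\to0\quad\text{for every }L.\tag{2.1.1}
\end{equation}
Consider a subsequence along which $(\tilde M_i,\tilde y_i)\GH(Y,y)$. We may assume that the renormalized volume measures converge to a measure $\mathfrak m$ of full support, and that each $u_{i,\xi}$ converges to a $1$-Lipschitz function $u_\xi$. It suffices to construct an isometry $\Theta:Y\to\X$.

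Let $Z\subset Y$ be countable and dense. We can choose points $z_i\to z$, for all $z\in Z$, so that the integrals of the error $\err$ of each $u_{i,\xi}$ over all the segments $[\tilde y_i,z_i]$ and $[z_i,z_i']$ tend to $0$. Indeed, for finitely many $z$ and $\xi$, choose the $z_i$ independently at random in balls of a small fixed radius. The expected integrals tend to $0$ by (2.1.1) and Theorem 1.3, and a diagonal argument completes the choice. Passing to a subsequence, define
$$\Theta(z)=\exp_o\big(\lim\exp_{\tilde y_i}^{-1}z_i\big).$$

Along a unit speed geodesic $c$, in a parallel frame, $v=\nabla u_{i,\xi}$ solves
\begin{equation}
v'=\mathcal H(v)\dot c+O(\err).\tag{2.1.2}
\end{equation}
The field $\nabla\underline u_\xi$ solves the same equation without error. By Gronwall's inequality, $u_\xi(z)=\underline u_\xi(\Theta z)$, and $\nabla u_{i,\xi}(z_i)\to\nabla\underline u_\xi(\Theta z)$ in the parallel frames. The first fact gives
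$$|\Theta z\,\Theta z'|=\sup_\xi\big(\underline u_\xi(\Theta z')-\underline u_\xi(\Theta z)\big)\le|zz'|.$$
By the second, we can choose $\xi$ so that $\lim\nabla u_{i,\xi}(z_i)$ is as close as we like to a limit of the initial directions of $[z_i,z_i']$. Since $v=\dot c$ solves (2.1.2) without error, $u_\xi(z')-u_\xi(z)$ is then as close as we like to $|zz'|$. So $\Theta$ extends to an isometric embedding of $Y$, with $\Theta(y)=o$ and $u_\xi=\underline u_\xi\circ\Theta$.

To see that $\Theta$ is onto, fix $\xi$ and $t,k>0$. Let $\varphi=(e^{-kd}-e^{-kt})_+$, where $d$ is the distance from the base point. On $B_t$ we have $|\nabla\varphi|\le k\varphi+ke^{-kt}$. Integrate $\dv(\varphi\,e^{ku_{i,\xi}}\nabla u_{i,\xi})$ over $\tilde M_i$ and let $i\to\infty$. Since $|\nabla u_{i,\xi}|\to1$ and $\Delta u_{i,\xi}\to h_0$ in the mean, we get
$$h_0\int e^{ku_\xi}\varphi\,d\mathfrak m\le ke^{-kt}\int_{\bar B_t(y)}e^{ku_\xi}d\mathfrak m.$$
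Taking $k$-th roots and letting $k\to\infty$ shows that $u_\xi(z)\ge t$ for some $z\in\bar B_t(y)$. This forces $\Theta(z)=\exp_o(t\xi)$. So the closed set $\Theta(Y)$ is dense in $\X$.
\end{proof}

\subsection*{b. Discrete limit groups}
~

Let $\mathcal D_\rho$ be the set of triples $(\X,o,G)$ in which every nontrivial element of $G$ moves $o$ by at least $\rho$. It is closed. We call a sequence of compact sets $K_i\subset M_i$ \emph{admissible} if there is $\rho>0$ such that every subsequential limit of $(\tilde M_i,\tilde y_i,\Gamma_i)$, with $y_i\in K_i$, lies in $\mathcal D_\rho$.

\begin{theorem}
After passing to a subsequence, for every $\delta>0$ there is an admissible sequence $K_i$ with $\mu(K_i)\ge1-\delta$ for large $i$.
\end{theorem}

\begin{lemma}
For every $L$, $\int_{M_i}\op{osc}_{B_L(y)}f\,dy\to0$.
\end{lemma}

\begin{proof}
By Fubini's theorem and (1.7.2), the average of $|\nabla\ln f|$ over $B_{4L}(y)$ tends to $0$ in $L^1(\mu)$. Where this average is small, so is $\op{osc}_{B_L(y)}\ln f$, by Theorem 1.3 and the Lipschitz bound on $\ln f$. At every point, $\op{osc}_{B_L(y)}f\le C(n,L)f(y)$.
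\end{proof}

The next lemma is a version of \cite[Theorem 2.1]{CRX}. We give a short topological proof.

\begin{lemma}
If $(\tilde M_i,\tilde y_i,\Gamma_i)\GH(\X,o,G)$ and $G$ is discrete, then $G$ acts freely on $\X$.
\end{lemma}

\begin{proof}
Suppose that $z\in\X$ has a nontrivial stabilizer, and let $z_i\to z$. Choose $r$ with $Gz\cap B_{2r}(z)=\{z\}$. The elements of $\Gamma_i$ that move $z_i$ by at most $r$ move it by $o(1)$. For large $i$ they therefore form a nontrivial finite group, which contains some $\mathbb Z_p$ with $p$ prime.

Give $S^{2n+1}$ a free $\mathbb Z_p$-action and an invariant cell structure. Using (1.4.2), we build an equivariant map $S^{2n+1}\to\tilde M_i$ one skeleton at a time, with image within $o(1)$ of $z_i$. The classifying map $S^{2n+1}/\mathbb Z_p\to B\mathbb Z_p$ then factors through the $n$-manifold $\tilde M_i/\mathbb Z_p$. This is impossible, since it is nonzero on $H^{n+1}(\,\cdot\,;\mathbb Z_p)$.
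\end{proof}

On a ball of fixed radius in a quotient manifold of $\X$, the injectivity radius is bounded below in terms of its value at the center. Hence $\bar B_R(K_i)$ is admissible whenever $K_i$ is, for fixed $R$.

\begin{proof}[Proof of Theorem 2.3]
Let $\lambda_i$ be the image of $\mu$ under $y\mapsto(\tilde M_i,\tilde y,\Gamma_i)$. We may assume that $\lambda_i\to\lambda$ weakly. By Theorem 2.1, $\lambda$ is carried by triples $(\X,o,G)$.

Consider also the measures $d\mu(y)\,d\tilde z$ on doubly pointed triples $(\tilde M_i,\tilde y,\tilde z,\Gamma_i)$ with $|\tilde y\tilde z|\le1$. By (1.4.1) they converge to $d\lambda\,dz$. Interchanging the two points replaces the density $f(y)$ by $f(z)$. By Lemma 2.4, this changes the measure by $o(1)$ in total variation. Thus $d\lambda\,dz$ is invariant under the interchange.

Let $\mathfrak g$ be the simple Lie algebra of $\op{Isom}(\X)$, and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ its Cartan decomposition at $o$. The Cartan involution at $z\in\X$ defines a Euclidean norm $|\cdot|_z$ on $\bigwedge\mathfrak g$. For a closed subgroup $G$, let $\Xi$ be the wedge product of a basis of its Lie algebra, and put
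$$\phi(G,y,z)=\ln|\Xi|_z-\ln|\Xi|_y.$$
This is a Borel function of the doubly pointed triple. It is bounded for $|yz|\le1$ and antisymmetric in $y,z$. Hence
\begin{equation}
\int\!\int_{B_1(o)}\phi(G,o,z)\,dz\,d\lambda=0.\tag{2.3.1}
\end{equation}
For $X\in\mathfrak p$ and $z=\exp(tX)o$ we have $|\Xi|_z=|e^{-t\op{ad}X}\Xi|_o$, and $\op{ad}X$ is symmetric. So $\phi(G,o,z)$ is convex in $t$, and strictly convex unless $\Xi$ is an eigenvector of $\op{ad}X$. Pairing $t$ with $-t$ shows that the inner integral in (2.3.1) is nonnegative. It vanishes only if $\mathfrak p$ normalizes the Lie algebra of $G$, which is then an ideal.

Every triple in the support of $\lambda$ is a limit of triples $(\tilde M_i,\tilde y_i,\Gamma_i)$. By Theorem 1.5 the ideal is nilpotent, hence zero. So $G$ is almost surely discrete, and by Lemma 2.5 there is $\rho>0$ with $\lambda(\mathcal D_\rho)>1-\delta$. Since $\lambda_i\to\lambda$, there are $\eta_i\to0$ such that the closed $\eta_i$-neighborhood of $\mathcal D_\rho$ has $\lambda_i$-measure at least $1-\delta$ for large $i$. Let $K_i$ be its preimage in $M_i$.
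\end{proof}

\section{A Volume Bound by the Middle $L^2$-Betti Number}

In this section $n$ is even.

\begin{theorem}
If $b^{(2)}_{n/2}(M_i)\le b$, then along a subsequence there are $p_i\in M_i$ such that $(\tilde M_i,\tilde p_i,\Gamma_i)\GH(\X,o,G)$, where $G$ is discrete, acts freely, and $\beta\vol(\X/G)\le b$.
\end{theorem}

It follows from the next estimate, which uses nothing about $M_i$ far from $A_i$.

\begin{theorem}
For every $\delta>0$ there is $L=L(n,\delta)\ge\delta^{-1}$ such that every admissible sequence $A_i$ satisfies, for large $i$,
$$(\beta-\delta)\vol(A_i)\le b^{(2)}_{n/2}(M_i)+C\vol(B_L(\partial A_i)).$$
\end{theorem}

\begin{proof}[Proof of Theorem 3.1 by assuming Theorem 3.2]
By Theorem 2.3, fix an admissible sequence $K_i'$ with $\mu(K_i')\ge\frac12$. Given a small $\delta$, take $L=L(n,\delta)$ and an admissible sequence $K_i\supset K_i'$ with $\mu(K_i)\ge1-\delta/4$. For $t>0$ let
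$$A_{i,t}=\{f\ge t\}\cap\bar B_{2L}(K_i).$$
For $y\in M_i$, consider the set of $t$ with $y\in B_L(\partial A_{i,t})$. If $y\in K_i$, each such $t$ is a value of $f$ on $B_L(y)$. In any case $t\le\sup_{B_L(y)}f$. By Lemma 2.4,
$$\int_0^\infty\vol(B_L(\partial A_{i,t}))\,dt\le\frac\delta4+o(1)<\delta\mu(K_i')=\delta\int_0^\infty\vol(A_{i,t}\cap K_i')\,dt.$$
So for some $t_i$, the set $A_i=A_{i,t_i}$ contains a point $p_i\in K_i'$ and satisfies $\vol(B_L(\partial A_i))\le\delta\vol(A_i)$. The sequence $A_i$ is admissible, and $B_L(p_i)\subset A_i\cup B_L(\partial A_i)$. By Theorem 3.2,
$$\vol(B_{1/\delta}(p_i))\le\frac{(1+\delta)b}{\beta-C\delta}\quad\text{for large }i.$$
Now let $\delta\to0$ along a diagonal subsequence. The points $p_i$ stay in $K_i'$, so a limit group $G$ is discrete, and it acts freely by Lemma 2.5. The volume bound follows from (1.4.1).
\end{proof}

To apply the Gauss-Bonnet-Chern formula, we replace a part of $M_i$ by a manifold whose curvature is close to that of $\X$. The diameter of this part may be unbounded, so we patch local models, using a device from \cite{FMN}.

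\begin{lemma}
Let $K_i$ be admissible. There are $r\in(0,1)$, Riemannian $n$-manifolds $\Sigma_i$, possibly incomplete or disconnected, and continuous maps $F_i:K_i\to\Sigma_i$ and $F_i':\Sigma_i\to M_i$ such that the following hold uniformly as $i\to\infty$.

\noindent{\rm(3.3.1)} For $y\in K_i$, the ball $B_r(F_i(y))$ is relatively compact and converges smoothly to an $r$-ball of $\X$. On it, $F_i'$ is an $o(1)$-Gromov-Hausdorff approximation to $B_r(y)$.

\noindent{\rm(3.3.2)} $F_i'\circ F_i$ and, where defined, $F_i\circ F_i'$ move points by $o(1)$.
\end{lemma}

\begin{proof}
Choose $r$ so that for all $y\in B_{5r}(K_i)$, the ball $B_{10r}(y)$ is $o(1)$-close to $B_{10r}(o)\subset\X$. Let $\varphi$ be a smooth even function which has negative derivative on $(0,r)$ and vanishes on $[r,\infty)$. Let $\{p_j\}_{j=1}^{\ell}$ be a maximal $r'$-separated subset of $M_i$, where $r'\ll r$ is fixed. Put
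$$\Phi:M_i\to\mathbb R^{\ell},\qquad\Phi(x)=\big(\varphi(|p_jx|)\big)_j.$$

For $y\in B_{5r}(K_i)$, transfer the points $p_j\in B_{7r}(y)$ to $\X$. The same formula defines a smooth map $\Phi_y:B_{5r}(o)\to\mathbb R^{\ell}$. It is an immersion, because the directions to the net points at distance about $r/2$ span each tangent space. It is also injective. Two points with the same image are within $3r'$ of each other, and a net point near the prolongation of their segment to length $r/2$ is strictly closer to one of them.

The images $S_y$ lie in coordinate subspaces of bounded dimension and belong to a $C^\infty$-compact family. Give $S_y$ the metric $g_y$ carried over from $\X$. In a ball of fixed radius about $\Phi(y)$, the set $\Phi(M_i)$ is $o(1)$-close to $S_y$. On overlaps, $(S_y,g_y)$ and $(S_{y'},g_{y'})$ are $o(1)$-close in $C^\infty$. This is because, in any limit, the two configurations of points differ there by an isometry of $\X$.

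On a tubular neighborhood of $S_y$ of fixed size, let $\pi_y$ be the nearest point projection. Let $Q_y(z)$ be the orthogonal projection onto the normal space at $\pi_y(z)$. On a small neighborhood of fixed size of $\Phi(\bar B_{2r}(K_i))$, take a subordinate partition of unity $\chi_y$, indexed by finitely many $y$, with bounded multiplicity and bounded derivatives. Let $Q(z)$ be the spectral projection of $\sum\chi_y(z)Q_y(z)$ for the eigenvalues near $1$. Define
$$\Sigma_i=\Big\{z:\ Q(z)\Big(z-\sum\chi_y(z)\pi_y(z)\Big)=0\Big\},\qquad g_{\Sigma_i}=\sum\chi_y\,\pi_y^*g_y.$$
Near $S_y$, composing the equation with $Q_y(z)$ does not change its solutions. The resulting left side is $C^\infty$-close to the normal coordinate $z-\pi_y(z)$. So $\Sigma_i$ is a normal graph over $S_y$ which is $o(1)$-small in $C^\infty$.

Let $F_i$ be $\Phi$ followed by the nearest point projection to $\Sigma_i$. To define $F_i'$, triangulate $\Sigma_i$ finely and send each vertex to a point whose $\Phi$-image is $o(1)$-close to it. Then extend over the skeleta by (1.4.2). These maps satisfy (3.3.1) and (3.3.2).
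\end{proof}

\begin{proof}[Proof of Theorem 3.2]
We will choose $L\ge10$ in terms of $n$ and $\delta$. Apply Lemma 3.3 to $K_i=\bar B_{3L}(A_i)$, and drop the index $i$. Let $\hat\Sigma$ be the $\Gamma$-covering of $\Sigma$ pulled back from $\tilde M$ by $F'$. All $L^2$-Betti numbers of subsets of $\Sigma$ refer to this covering. By (3.3.2) and (1.4.2), $F$ also lifts equivariantly.

Subdividing geodesics shows that over $B_{2L}(A)$ the maps $F,F'$ and their lifts distort distances up to $L$ by $o(1)$. So the $L$-balls of $\hat\Sigma$ centered over $B_4(F(A))$ converge smoothly to an $L$-ball of $\X$. In particular $\hat\Sigma$ has injectivity radius at least $1$ there. This is why the constants below do not depend on $r$.

By (1.4.1), corresponding $r/2$-balls in $M$ and $\Sigma$ have volume ratio $1+o(1)$. By Fubini's theorem, in the region just considered, the volume of a subset of either space is at most $1+o(1)$ times the volume of the $r$-neighborhood of its image in the other.

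Put $\mathcal V=\vol(B_L(\partial A))$. Theorem 1.6, applied to $\bar B_1(F(A))$, gives a domain $\Omega$ with $|\op{II}|\le C$ and
$$\vol(\Omega)\ge(1-o(1))\vol(A),\qquad\vol(\partial\Omega)+\vol(B_{L-4}(\partial\Omega))\le C\mathcal V.$$
By the Gauss-Bonnet-Chern formula,
\begin{equation}
(-1)^{n/2}\chi(\Omega)\ge(\beta-o(1))\vol(\Omega)-C\mathcal V.\tag{3.2.1}
\end{equation}

The hypersurface $\partial\hat\Omega$ has bounded second fundamental form in a manifold of bounded geometry. So its curvature is at most $C$ in absolute value, and its injectivity radius is at least $c$. The mean value inequality for harmonic forms gives $\rho_k\le C$ on it. Thus
\begin{equation}
b_k^{(2)}(\partial\Omega)\le C\mathcal V.\tag{3.2.2}
\end{equation}

Next attach to $\Omega$ an exterior collar $\partial\Omega\times[0,c]$, with the metric pulled back by the normal exponential map. This does not change $b_k^{(2)}(\Omega)$, and it adds volume at most $C\mathcal V$. The covering of the enlarged manifold is uniformly locally bi-Lipschitz to balls or half-balls. A harmonic form $\omega$ with absolute boundary conditions satisfies $\Delta|\omega|\ge-C|\omega|$, and the outer normal derivative of $|\omega|$ is at most $C|\omega|$. Moser iteration gives $\rho_k\le C$ everywhere.

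Let $k\ne n/2$. If $L$ is large in terms of $n$ and $\delta$, then for large $i$ we have $\rho_k\le\delta/(2n)$ on $\Omega\setminus B_{L-4}(\partial\Omega)$. Otherwise, letting $L\to\infty$, a limit of harmonic forms of norm one would be a nonzero $L^2$ harmonic $k$-form on $\X$. Hence $b_k^{(2)}(\Omega)\le\frac\delta{2n}\vol(\Omega)+C\mathcal V$. With (3.2.1) this gives
\begin{equation}
b^{(2)}_{n/2}(\Omega)\ge(\beta-\delta)\vol(A)-C\mathcal V.\tag{3.2.3}
\end{equation}

Finally, $F^{-1}(\Omega)$ is a compact subset of the interior of $K$. With coefficients in $\mathcal N\Gamma$, excision gives maps
$$H_k(\Omega)\overset{F'_*}{\longrightarrow}H_k(M)\longrightarrow H_k(M,M\setminus F^{-1}\Omega)\overset{F_*}{\longrightarrow}H_k(\Sigma,\Sigma\setminus\Omega)\cong H_k(\Omega,\partial\Omega).$$
By (3.3.2), $F\circ F'|_\Omega$ is homotopic to the inclusion along short geodesics. So the composition is the natural map, whose kernel is the image of $H_k(\partial\Omega)$. Therefore
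$$b^{(2)}_{n/2}(M)\ge b^{(2)}_{n/2}(\Omega)-b^{(2)}_{n/2}(\partial\Omega).$$
The theorem follows from (3.2.2) and (3.2.3).
\end{proof}

\section{Proofs of Theorems A--D}

For each theorem, it suffices to take a sequence $M_i$ satisfying the hypotheses with $\epsilon_i\to0$, fix $\Psi>0$, and prove the conclusion along a subsequence.

\subsection*{a. Proofs of Theorems A, B and D}

\begin{proof}[Proof of Theorem D]
Take $p_i$ in a nonempty admissible sequence given by Theorem 2.3. By Lemma 2.5 and Theorem 1.5, along a subsequence $(\tilde M_i,\tilde p_i)\GH(\X,o)$, and $(M_i,p_i)$ converges to a manifold $N=\X/G$. Moving $p_i$ by a bounded distance, we make it converge to a thick point.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem 3.1, $(M_i,p_i)\GH(N,q)$ along a subsequence, where $N=\X/G$ and $|\chi(N)|=\beta\vol(N)\le b$. We may take $q$ thick. If $N$ is compact, (1.4.3) gives (A1).

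Otherwise (1.4.3) gives embeddings $\iota_i$ of any fixed compact core $N_0$. An essential loop at $q$ lifts to a path in $\X$ with distinct endpoints, and the lifts of its images converge to that path. Hence
\begin{equation}
\text{each }\gamma\in\pi_1(N)\setminus\{1\}\text{ satisfies }\iota_{i*}(\gamma)\ne1\text{ for large }i.\tag{4.1}
\end{equation}
Only finitely many classes contain a loop at $q$ of length at most $1/\Psi$, so (A2) holds.
\end{proof}

\begin{proof}[Proof of Theorem B]
Here $M_i=(M,g_i)$, and the previous proof applies with $b=b^{(2)}_{n/2}(M)$. Suppose that $N$ has a cusp, and consider the homomorphisms $\iota_{i*}:\pi_1(N)\to\pi_1(M)$. If infinitely many of them are conjugate, then one is injective by (4.1). This is impossible, because $\pi_1(N)$ contains $\mathbb Z^2$.

So we may assume that they are pairwise non-conjugate. Rescaling the Cayley graph of $\pi_1(M)$ then produces an action of $\pi_1(N)$ on an $\mathbb R$-tree without a global fixed point (\cite{Pa}). The images of elements fixing an arc act as coarse translations along a long geodesic. So the images of their commutators move its midpoint by a uniformly bounded amount. By (4.1), an arc stabilizer therefore contains only finitely many commutators. In particular it has no nonabelian free subgroup, and so is virtually abelian.

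The action is thus small and nontrivial. By \cite{Be}, the fundamental group of a hyperbolic manifold of finite volume and dimension at least three has no such action. Hence $N$ is compact.
\end{proof}

\subsection*{b. Proof of Theorem C}
\addtocounter{theorem}{1}

\begin{lemma}
Let $M_i$ be compact K\"ahler manifolds of complex dimension $m$ with $\Ric\ge-2(m+1)$. Let $(M_i,p_i)\GH(N,q)$, where $N$ is a Riemannian $2m$-manifold. After passing to a subsequence, $N$ has a parallel complex structure $J$, and each compact domain of $N$ has smooth embeddings $\iota_i$ into $M_i$, converging to the identity, with $\iota_i^*J_i\to J$ in $C^\infty$.
\end{lemma}

\begin{proof}
By \cite{LS}, if a large ball in a K\"ahler manifold of almost nonnegative Ricci curvature is close to a ball in $\mathbb C^m$, then the concentric unit ball has a holomorphic chart which is almost an isometry. After rescaling, we get such charts $(z_i^a)$ on balls of fixed small radius near each point of $N$.

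Holomorphic functions are harmonic. So the limits $z^a$ are harmonic and $C^0$-close to normal coordinates, and they form smooth charts on smaller balls. The holomorphic transition maps converge uniformly, hence smoothly. This defines $J$, and patching the inverse charts by a partition of unity defines $\iota_i$.

The products $z^az^b$ are harmonic too. So $\langle\nabla z^a,\nabla z^b\rangle=0$ for the complex bilinear pairing, and the limit metric is Hermitian. Put $g^{a\bar c}=\langle\nabla z^a,\nabla\bar z^c\rangle$. A Hermitian metric is K\"ahler exactly when $g^{a\bar d}\partial_{\bar d}\,g^{b\bar c}$ is symmetric in $a,b$. For harmonic coordinates this condition reads
$$\dv\big(g^{b\bar c}\nabla z^a-g^{a\bar c}\nabla z^b\big)=0.$$
Tested against functions of the coordinates, it involves only products of the $g^{a\bar c}$. Inner products of gradients of convergent harmonic functions are locally bounded and converge in $L^2$ (\cite{Ho}). So the condition passes to the limit.
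\end{proof}

In contrast with the real case, a complex hyperbolic cusp has no long fillings.

\begin{lemma}
Let $S$ be a horospherical cross-section of a cusp of a complex hyperbolic manifold of finite volume, with $m\ge2$, and give $S$ its natural contact structure. There is a finite set $\mathcal F\subset\pi_1(S)\setminus\{1\}$ with the following property. If $W$ is a compact connected complex manifold with strictly pseudoconvex boundary, and the contact manifold $S$ is a component of $\partial W$, then some element of $\mathcal F$ is trivial in $\pi_1(W)$.
\end{lemma}

\begin{proof}
By \cite{Gr}, a compact analytic subset $Z$ of $W$ can be contracted to finitely many points so that the interior becomes a normal Stein space. Add small logarithmic poles at these points to a strictly plurisubharmonic defining function, and perturb. This gives a strictly plurisubharmonic Morse function on $W\setminus Z$ which vanishes on $\partial W$ and tends to $-\infty$ at $Z$. So $W\setminus Z$ is obtained from $\partial W$ by attaching cells of dimension at least $m$. It follows that $\partial W=S$ and that
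$$\pi_1(S)\longrightarrow\pi_1(W\setminus Z)\longrightarrow\pi_1(W)$$
are both onto. The first is an isomorphism if $m\ge3$. Let $K$ be the kernel of the composition.

The elements of $\pi_1(S)$ with trivial rotational part form a normal subg<br>roup $\Lambda$ of finite index, which is a lattice in the Heisenberg group. Let $z$ generate its center, so that $\Lambda/\langle z\rangle\cong\mathbb Z^{2m-2}$. Fix generators of $\Lambda$.

Suppose that $\gamma\in K$ has nontrivial rotational part. Then $[[\gamma,\alpha],\alpha']\in K$ is a nontrivial power of $z$ for some generators $\alpha,\alpha'$. This power depends only on $\alpha,\alpha'$ and the rotational part, so it lies in a fixed finite set. We may therefore assume $K\subset\Lambda$. After passing to a finite cover of $W$, we may assume $\pi_1(S)=\Lambda$. Then $S$ is a circle bundle over a torus $T^{2m-2}$, with fiber class $z$.

Case 1. Assume $m\ge3$. In rational cohomology, $H^2(W,W\setminus Z)$ has a basis given by the divisorial components of $Z$. Their classes in $H^2(W)$ are independent, because a numerically trivial exceptional divisor is zero. This is the negativity lemma (\cite[Lemma 3.39]{KM}), applied on a projective resolution that dominates $W$. Hence $H^1(W)\to H^1(W\setminus Z)=H^1(S)$ is onto, which means that $K\subset\langle z\rangle$.

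The bundle projection therefore extends to a smooth map $W\to T^{2m-2}$. A regular fiber of this map has a component which is a compact oriented surface with exactly one boundary circle, in the class $z$. The fundamental group of this surface maps into the abelian group $\langle z\rangle/K$. The boundary is a product of commutators, so $z\in K$.

Case 2. Assume $m=2$. Now $S$ is the link of a simple elliptic singularity. The manifold $W$ has a K\"ahler form which near $S$ is $dd^c$ of a defining function. To get it, add to the form pulled back from the Stein space a small multiple of the curvature of a relatively ample exceptional divisor. So $W$ is a strong symplectic filling of $S$.

By Ohta-Ono (\cite{OO}), after blowing down, such a filling is diffeomorphic either to the minimal resolution or to one of finitely many Milnor fibers. In the first case $\pi_1(W)=\mathbb Z^2$, so $z\in K$. The Milnor fibers have $b_1=0$. So in the second case the nilpotent group $\pi_1(W)$ is finite, of order bounded in terms of $S$, and a fixed nonzero power of $z$ lies in $K$.
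\end{proof}

\begin{proof}[Proof of Theorem C]
By Theorem 3.1, along a subsequence $(M_i,p_i)$ converges to a quotient manifold $N$ of $\mathbb{CH}^m$ of finite volume. The parallel complex structure from Lemma 4.2 is the standard one up to sign. The embeddings $\iota_i$ of a compact core $N_0$ satisfy (4.1), as before.

Suppose that $N$ has a cusp, with cross-section $S\subset\partial N_0$. Busemann functions are strictly plurisubharmonic by (1.2). So for large $i$, the compact complex manifold $M_i\setminus\iota_i(\op{int}N_0)$ has strictly pseudoconvex boundary. By Gray's stability theorem, the contact structure it induces on $S$ is isotopic to the natural one. By Lemma 4.3, $\iota_{i*}$ kills an element of the fixed finite set $\mathcal F\subset\pi_1(S)\subset\pi_1(N)$. This contradicts (4.1).

Hence $N$ is compact, the $\iota_i$ are diffeomorphisms, and $\iota_i^*J_i\to J$ smoothly. By \cite{CV}, $H^1(N,T^{1,0}N)=0$. By Kuranishi's theorem, diffeomorphisms tending to the identity then carry $\iota_i^*J_i$ to $J$.
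\end{proof}

\section{Proof of Theorem 1.7}

\subsection*{a. Two Bochner formulas}
~

For a $C^3$ function $u$, put $v=\nabla u$, $q=|v|^2$, and
$$E=\op{Hess}u-qg+v\otimes v-\tau Jv\otimes Jv,\qquad w=\op{tr}E=\Delta u-h_0q.$$
Then $Ev=\frac12\nabla q$. Let $e_1=E(v,v)$ and
$$\mathcal R=\Ric(v,v)+(h_0+2\tau)q^2\ge(h_0+2\tau)q(q-1).$$
In the K\"ahler case, let $\hat E=E(J\cdot,J\cdot)$ and $e_2=\hat E(v,v)$. In the real case, set $\hat E=0$ and $e_2=0$.

\begin{lemma}
We have
\begin{equation}
\dv(Ev)=\langle\nabla w,v\rangle+2qw+2(h_0-1)e_1+2\tau e_2+|E|^2+\mathcal R.\tag{5.1.1}
\end{equation}
In the K\"ahler case we also have
\begin{equation}
\dv(\hat Ev)=\langle E,\hat E\rangle-2e_1-2e_2-\mathcal R.\tag{5.1.2}
\end{equation}
\end{lemma}

\begin{proof}
Let $S=\op{Hess}u$ and $S_0=S-E$. Bochner's formula reads
$$\dv(Sv)=|S|^2+\langle\nabla\Delta u,v\rangle+\Ric(v,v).$$
Substituting $|S_0|^2=(h_0+2\tau)q^2$, $\langle E,S_0\rangle=qw-e_1+\tau e_2$ and $\langle\nabla\Delta u,v\rangle=\langle\nabla w,v\rangle+2h_0e_1$ gives (5.1.1).

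In the K\"ahler case $Jv$ is divergence free, and $\nabla_{Jv}Jv=-\hat Sv$. Bochner's formula for this field reads
$$\dv(\hat Sv)=\langle S,\hat S\rangle-\Ric(v,v).$$
Here $\langle S_0,\hat S_0\rangle=(2m-2)q^2$ and $\langle E,\hat S_0\rangle=qw+e_1-e_2$. Also $\hat S_0v=2qv$, whose divergence is $4e_1+2qw+4mq^2$. This gives (5.1.2).
\end{proof}

\subsection*{b. An elliptic eikonal equation}
~

We use the following functions of $w\in\mathbb R$. Let $s=e^w$, and
$$l=\begin{cases}s+s^2-s^3,&w\le0,\\1,&w\ge0,\end{cases}\qquad
k=\frac1s\frac{dl}{dw}=\begin{cases}(1-s)(1+3s),&w\le0,\\0,&w\ge0.\end{cases}$$
Let
$$D(w)=\epsilon w+\frac9{16h_0}\int_0^wk(t)^2dt,\qquad I(w)=\int_0^we^tD'(t)\,dt.$$
The function $D$ is an increasing $C^{2,1}$ diffeomorphism of $\mathbb R$, with $\epsilon\le D'\le2$ and $D^{-1}(-1)\ge-C$.

\begin{lemma}
Let $M$ be compact and satisfy {\rm(1.1)} with $\epsilon<1$. Let $d$ be the distance from a point $\tilde p\in\tilde M$. There is $u\in C^3(\tilde M)$, with bounded derivatives of orders one to three, such that $q\le1+\epsilon$ and $u\ge cd-C(M,\epsilon)$, and outside a compact set
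\begin{equation}
q=1+D(w),\qquad -C\le w\le1.\tag{5.2.1}
\end{equation}
\end{lemma}

\begin{proof}
The equation is
$$\Delta u=h_0|\nabla u|^2+D^{-1}(|\nabla u|^2-1).$$
Its right side grows quadratically in the gradient. Let $B=B_r(\tilde p)$ be a small ball with smooth boundary. Outside $B$, the function $0$ is a strict subsolution. By Laplacian comparison, a large multiple of $d-r$ is a strict supersolution in the barrier sense.

The method of sub- and supersolutions (\cite{AC}) solves the equation with zero boundary values on $U\setminus B$, for smooth bounded domains $U\supset\bar B$. Exhausting $\tilde M$ and using the local elliptic estimates, we get a solution $u\ge0$ on $\tilde M\setminus B$ with $u=0$ on $\partial B$.

For $y\in\tilde M\setminus B$ let $\varrho_y=(1+|y\cdot|^2)^{1/2}$. Then $|\nabla\varrho_y|\le1$, and $\Delta\varrho_y\le C$ in the barrier sense. At an interior minimum of $u+\delta\varrho_y$ we would have $q\le\delta^2$ and $w\ge-C\delta$. For a small $\delta=\delta(n)$, this contradicts $q=1+D(w)$. So the minimum lies on $\partial B$, and $u(y)\ge\delta(d(y)-r-1)$.

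Where $w\ge1$ we have $q=1+\epsilon w$. There (5.1.1) and $2\tau e_2+|E|^2\ge-\tau q^2$ give
\begin{equation}
\tfrac12\Delta q+C(n,\epsilon)\sqrt q\,|\nabla q|\ge2q-\tau q^2+(h_0+2\tau)q(q-1)\ge q^2.\tag{5.2.2}
\end{equation}
Suppose that $w(y)>1$ and $d(y)>r+2/\delta'$, where $0<\delta'<1$. Then $q^{-1/2}+\delta'\varrho_y$ attains its minimum at an interior point, at which $q\ge q(y)$. At that point $|\nabla q|\le2\delta'q^{3/2}$ and $\Delta q\le C\delta'q^2$. For a small $\delta'=\delta'(n,\epsilon)$, this contradicts (5.2.2). So $w\le1$ outside a compact set. The lower bound on $w$ follows from $q\ge0$.

Since $M$ is compact, elliptic estimates now bound the second and third derivatives of $u$ uniformly. Finally, replace $u$ by $\chi(u)$, where $\chi$ is smooth and convex, is constant on a long initial interval, and is eventually the identity. Extend it by a constant over $B$.
\end{proof}

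\subsection*{c. A divergence inequality}
~

Let $h_0\le\sigma\le C$, and write $\dv_\sigma V=\dv V-\sigma\langle V,v\rangle$. Put
$$\kappa=\sigma-h_0,\qquad\theta=\frac{2\tau}{\sigma+2},\qquad K=h_0-1-\frac\sigma2-\theta.$$

\begin{lemma}
Let $\epsilon<\epsilon(n)$. On an open set where {\rm(5.2.1)} holds, the vector field
$$V=(1+s+KI)\,v-s\,Ev-\theta l\,\hat Ev$$
satisfies $|V-2v|\le C|E|$ and
$$\dv_\sigma V\le-c|E|^2-\tfrac12\kappa q+C\epsilon.$$
\end{lemma}

In the K\"ahler case the proof uses an algebraic inequality.

\begin{lemma}
Let $m\ge2$, $\eta=\frac{16m}{9(m+1)^2}$ and $t_0=\frac5{4(m+1)}$. Let $0\le a_1\le\frac1{m+1}$, $0\le a_2\le1$ and $0\le t\le t_0$. Let $X_1\in\mathbb C^m$ be a unit vector, and $X_2=JX_1$. If a real symmetric tensor $E$ and a number $\phi$ satisfy $\phi\op{tr}E\le-\phi^2$, then
$$\phi^2-2\phi(a_1E_{11}+a_2E_{22})+|E|^2+t\langle E,\hat E\rangle-\eta|EX_2|^2\ge c|E|^2.$$
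\end{lemma}

\begin{proof}
By homogeneity and compactness, it suffices to show that the left side is positive when $(E,\phi)\ne0$. Note that $\eta<\frac25$ and $t_0\le\frac5{12}$.

Split $E=E'+E''$ orthogonally, where $E'$ is the projection of $E$ to the tensors of the form $\op{diag}(x,y,\frac z{2m-2}\op{Id})$. The left side splits accordingly. Since $|E''X_2|^2\le\frac12|E''|^2$, the part coming from $E''$ is at least $(1-t_0-\eta/2)|E''|^2$. The remaining part is at least
$$\mathcal Q=\phi^2-2\phi(a_1x+a_2y)+x^2+2txy+(1-\eta)y^2+\frac{z^2}{2m-2}.$$
This is positive definite if $\phi=0$. Otherwise we scale so that $\phi=1$ and $x+y+z\le-1$. Put $\alpha=a_1-ty$. Completing the square in $x$ and using the Cauchy-Schwarz inequality,
$$\mathcal Q\ge1-2a_2y+(1-\eta)y^2-\alpha^2+\frac{(1+y+\alpha)_+^2}{2m-1}.$$
If $y\le0$, this is positive because $\alpha^2\le2a_1^2+2t_0^2y^2$.

If $y>0$, then $-t_0y\le\alpha\le\frac1{m+1}$. On this interval the right side is smallest at $\alpha=-t_0y$. Hence
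$$\mathcal Q\ge(y-1)^2+\frac{(1+(1-t_0)y)^2}{2m-1}-(\eta+t_0^2)y^2\ge\Big(\frac{(2-t_0)^2}{2m}-\eta-t_0^2\Big)y^2.$$
The last coefficient, multiplied by $(m+1)^2$, is
$$\frac{(2m+3/4)^2}{2m}-\frac{16m}9-\frac{25}{16}\ge\frac{2m}9-\frac1{16}>0.$$
\end{proof}

\begin{proof}[Proof of Lemma 5.3]
The first assertion holds because $w=\op{tr}E$ is bounded. For the second, use Lemma 5.1 together with $\nabla I=2sEv$ and $\dv_\sigma v=w-\kappa q$. The terms $s\langle\nabla w,v\rangle$ cancel. By the choice of $K$ and $\theta$, we get $\dv_\sigma V=Q_1+Q_2$, where
\begin{align*}
Q_1&=-w(s-1)-2sDw+KIw-\kappa q(1+s+KI)-(s-\theta l)\mathcal R,\\
Q_2&=2(l-s)(\theta e_1+\tau e_2)-s|E|^2-\theta l\langle E,\hat E\rangle-s\langle\nabla w,Ev+\theta k\hat Ev\rangle.
\end{align*}
Put $\phi=l/s-1$. We claim that
\begin{align}
Q_1&\le-s\phi^2-\tfrac12\kappa q+C\epsilon,\tag{5.3.1}\\
Q_2&\le s\phi^2-cs|E|^2+C\epsilon|E|.\tag{5.3.2}
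\end{align}
Since $s\ge c$, these imply the lemma.

We first prove (5.3.1). Let $\Pi=w(s-1)\ge0$, and note that $s-\theta l>0$. If $0\le w\le1$, then $D$ and $I$ are $O(\epsilon)$, $\mathcal R\ge0$, and $s\phi^2=(s-1)(1-s^{-1})\le\Pi$. So (5.3.1) holds.

Let $w<0$. Then $q\le1$, $l\ge s$ and $I\le sD\le0$. In particular $-2sDw\le0$, and
$$-(s-\theta l)\mathcal R\le(1-\theta)(h_0+2\tau)q|I|=(h_0+\kappa\theta)q|I|.$$
Since $K+\theta\le h_0/2$, we get
$$Q_1\le-\Pi+h_0|I|\big(1+\tfrac12|w|\big)-\kappa q\big(1+s-\tfrac12h_0|I|\big).$$
With $\zeta=1-s$, direct integration gives
$$h_0|I|=\zeta^2\Big(3\zeta-\frac{27}8\zeta^2+\frac{81}{80}\zeta^3\Big)+h_0\epsilon\zeta\le\zeta^2(1-s^3)+h_0\epsilon.$$
Also $\zeta(1+\frac12|w|)\le|w|$, which is the inequality $\tanh(|w|/2)\le|w|/2$. Therefore
$$Q_1\le-s^3\Pi-\tfrac12\kappa q+C\epsilon.$$
As $s\phi^2=s^3\zeta^2\le s^3\Pi$, this proves (5.3.1).

For (5.3.2), differentiate (5.2.1) to get $\nabla w=2Ev/D'$. In the real case this gives $Q_2\le-s|E|^2$ at once.

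In the K\"ahler case write $v=\sqrt q\,X_1$ with $|X_1|=1$. We have $\theta\le\frac1{m+1}$ and $D'\ge\frac9{32m}k^2$, and $q\le1$ where $k\ne0$. Hence
$$-\langle\nabla w,Ev+\theta k\hat Ev\rangle\le\frac{\theta^2k^2}{2D'}|\hat Ev|^2\le\eta|EX_2|^2.$$
The numbers $\phi$ and $w$ have opposite signs, $|\phi|\le|w|$, and $l/s\le\frac54$. So Lemma 5.4 applies with
$$t=\theta l/s,\qquad a_2=\min(q,1),\qquad a_1=\theta a_2.$$
Since $q\le1+\epsilon$, it gives (5.3.2).
\end{proof}

\subsection*{d. The Poincar\'e series}

\begin{proof}[Proof of Theorem 1.7]
Take $u$ from Lemma 5.2, and let
$$h_u=\inf\Big\{t>0:\int_{\tilde M}e^{-tu}<\infty\Big\}.$$
The bounds on $u$ give
$$h_0-C\epsilon\le\frac{h(M)}{1+\epsilon}\le h_u\le C.$$
Let $\sigma=\max(h_0,h_u)$. Take $V$ from Lemma 5.3 outside a compact set, and extend it to a $C^1$ field on $\tilde M$. Outside that compact set $|q-1|\le C|E|$, so $\err$ and $|E|$ are comparable there.

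For large $T$, choose a smooth $\psi>0$ with $\psi(0)=1$ such that $-\psi'/\psi$ is nondecreasing, equals $h_u-\epsilon$ on $(-\infty,T]$, and equals $h_u+\epsilon$ on $[T+1,\infty)$. Then $\psi(u)$ is integrable. The sums over fibers used below converge uniformly, as do the first derivatives that we take.

The function $\ln P$ is $C$-Lipschitz on the compact manifold $M$, and $\int_MP\to\infty$ as $T\to\infty$. Hence the $\nu_y$-measure of any fixed compact set tends to $0$, uniformly in $y$. We fix $T$ so large that the exceptional compact set contributes at most $\epsilon$ to each of the following averages. Put
$$\mathcal E(y)=\int\err^2d\nu_y,\qquad\bar V(y)=\int V\,d\nu_y.$$
Since $|\psi'/\psi+\sigma|\le C\epsilon$, Lemma 5.3 gives, for small $\epsilon$,
\begin{equation}
\dv(P\bar V)\le P\Big(-c\,\mathcal E-\frac\kappa2\int q\,d\nu_y+C\epsilon\Big).\tag{1.7.3}
\end{equation}
Integrating over $M$ shows first that $\int P\mathcal E\le C\epsilon\int P$. So the mean of $q$ is close to $1$, and the same integral then shows that $\kappa\le C\epsilon$. This proves (1.7.1).

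It follows that $\nabla\ln P=-h_0\int v\,d\nu_y+O(\epsilon)$, and so
$$\Big|\bar V+\frac2{h_0}\nabla\ln P\Big|\le C(\sqrt{\mathcal E}+\epsilon).$$
Now multiply (1.7.3) by $P^a$, where $0<a<1$, and integrate by parts:
\begin{align*}
\int_M(-c\,\mathcal E+C\epsilon)P^{1+a}&\ge-a\int_M\langle\nabla\ln P,\bar V\rangle P^{1+a}\\
&\ge a\int_M\Big(\frac1{h_0}|\nabla\ln P|^2-C\mathcal E-C\epsilon^2\Big)P^{1+a}.
\end{align*}
Choosing $a=a(n)$ with $Ca\le c/2$ gives (1.7.2).
\end{proof}

\begin{remark}
If $h(M)\ge h_0$, this proof applies for every small $\epsilon$. It gives $h(M)\le(1+\epsilon)(h_0+C\epsilon)$. Hence the curvature bound in (1.1) implies $h(M)\le h_0$ in the K\"ahler case too. Together with Theorem C, this proves Corollary 0.4.
\end{remark}

\end{document}
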